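\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\n}{\mathfrak n}
\newcommand{\h}{\mathfrak h}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fl}{\mathfrak l}
\newcommand{\iw}{\mathfrak i_w}
\newcommand{\V}{\mathbb V}
\newcommand{\M}{\mathbb M}
\newcommand{\U}{\mathbb U}
\newcommand{\K}{\mathbb K}
\newcommand{\HH}{\mathbb H}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\cS}{\mathcal S}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
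\newcommand{\si}{\sigma}
\newcommand{\na}{\nabla}
\newcommand{\tna}{\widetilde{\nabla}}
\newcommand{\pa}{\partial}
\newcommand{\im}{\operatorname{im}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ad}{\operatorname{ad}}

\title[Sharp bounds and normality for first BGG operators]
{Sharp solution bounds and normality for first BGG operators in parabolic geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The prolongation connection of Hammerl, Somberg, Sou\v cek and \v Silhan bounds the number of independent solutions of a first BGG equation by the rank of the tractor bundle. We replace this bound by a strictly smaller one for every irreducible tractor bundle on every non-flat parabolic geometry whose complexified Lie algebra is simple of rank at least three. The new bound is attained for split real forms. For torsion-free geometries we also find all tractor bundles on which the prolongation connection is the normal one. The examples come from projective, conformal and Grassmannian geometry, and include the sharp bound for projective Killing tensors of any rank.
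\end{abstract}

\maketitle

\section{Introduction}

The equations for Killing tensors, conformal Killing forms and almost Einstein scales are instances of the first Bernstein--Gelfand--Gelfand (BGG) equation of a parabolic geometry. Hammerl, Somberg, Sou\v cek and \v Silhan identified the solutions of any such equation with the parallel sections of a canonical connection on a tractor bundle \cite{HSSS1}. In \cite{HSSS2} they computed this connection for a list of projective, conformal and Grassmannian bundles.

Their theorem bounds the dimension of the solution space by the rank of the bundle. Their computations show that on certain bundles the connection is just the normal tractor connection. We strengthen both conclusions, for all tractor bundles at once. The first is replaced by the optimal bound in the presence of curvature, and the second by a criterion on the Dynkin diagram.

\subsection{The first BGG operator and its prolongation}
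Let $(\cG\to M,\omega)$ be a regular normal parabolic geometry of type $(G,P)$ on a connected manifold, with curvature function $\ka$, see \cite{CS}. Gothic letters denote \emph{complexified} Lie algebras. Throughout the paper
\[
\g=\g_-\oplus\g_0\oplus\p_+ \quad\text{is simple, of rank at least three.}
\]
Let $\V$ be a nontrivial irreducible complex representation of $\g$ which integrates to $G$. Real representations are treated by complexifying and decomposing them. The tractor bundle $V=\cG\times_P\V$ carries the normal connection $\na$.

The homology of the Kostant codifferential $\pa^*$ on $\Lambda^\bullet\p_+\otimes\V$ is denoted by $\HH_\bullet$, and the associated bundles by $H_\bullet$. A section $\si$ of $H_0$ has a unique lift $L_0\si$ to $V$ with $\pa^*\na L_0\si=0$, and $L_0$ is a differential operator. The class of $\na L_0\si$ in $H_1$ is the value $D_0\si$ of the \emph{first BGG operator} \cite{CSS,CD}. Our starting point is the following result of \cite{HSSS1}, which is Theorem 1.1 and Corollary 1.2 of \cite{HSSS2}.

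\begin{theorem}\label{old}
Among the connections $\na+\Phi$ on $V$, with $\Phi$ of homogeneity $\geq1$ and $\Phi\tau\in\im\pa^*$ for all $\tau\in V$, exactly one has curvature $\widetilde\Omega$ satisfying $\pa^*(\widetilde\Omega\tau)=0$ for all $\tau\in V$. Call it $\tna$. Then $L_0$ maps $\ker D_0$ isomorphically onto $\ker\tna$. In particular $\dim\ker D_0\leq\dim\V$.
\end{theorem}

A solution $\si$ is called \emph{normal} if $\na L_0\si=0$. Every $\na$-parallel section arises from a normal solution.

\subsection{The bound on a curved geometry}
Fix a Cartan subalgebra $\h\subset\g_0$ and a Borel subalgebra $\h\subset\fb\subset\p$. We write $\al_i$ for the simple roots, $s_i$ for the simple reflections, $\varpi_i$ for the fundamental weights, $\theta$ for the highest root and $e_\be$ for root vectors. Let $\n$ be the sum of the negative root spaces, with generators $f_i=e_{-\al_i}$. Let $\la=\sum\la_i\varpi_i$ be the highest weight of the \emph{dual} module $\V^*$.

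The components of the harmonic curvature are labelled by a set $\cW$ of Weyl group elements $w=s_js_k$, see Section \ref{kostant}. The component labelled by $w$ has the lowest weight vector
\[
\phi_w=e_{\al_j}\wedge e_{s_j\al_k}\otimes e_{-w\theta}\in\Lambda^2\p_+\otimes\g .
\]
Let $\cW(\ka)\subseteq\cW$ label the components which do not vanish identically. Through the Killing form, $\phi_w$ is a map $\Lambda^2\n\to\n$, and
\[
[X,Y]_w=[X,Y]-\phi_w(X,Y)
\]
is a new Lie bracket on $\n$. This deformation is due to Kruglikov and The \cite{KT}. We call the resulting Lie algebra $\n_w$ and put
\begin{equation}\label{module}
\M_w(\la)=U(\n_w)\Big/\sum_iU(\n_w)f_i^{\la_i+1},\qquad d_w(\la)=\dim\M_w(\la).
\end{equation}
With $\n$ in place of $\n_w$ this is the classical presentation of $\V^*$, see \cite[21.4]{Hu}. Finally, let $\iw$ be the ideal of $\n$ generated by $e_{-w\theta}$, and let $\V^{\iw}\subset\V$ be the subspace which it annihilates.

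\begin{theorem}\label{main}
Assume that the geometry is not flat. Then there is $w\in\cW(\ka)$ such that for every $\V$
\[
\dim\ker D_0\leq d_w(\la)<\dim\V
\qquad\text{and}\qquad
\dim\ker\na\leq\dim\V^{\iw}.
\]
If $G$ is split, then for each $w\in\cW$ there is a homogeneous geometry with $\cW(\ka)=\{w\}$ on which $\dim\ker D_0=d_w(\la)$ and $\dim\ker\na=\dim\V^{\iw}$ for all $\V$.
\end{theorem}

For split $G$, the largest dimension of $\ker D_0$ on a non-flat geometry is therefore exactly $\max_{w\in\cW}d_w(\la)$. The same holds for conformal structures of signature $(p,q)$ with $p,q\geq2$.

The closest earlier results concern individual equations. Kruglikov and The \cite{KT} solved the corresponding problem for infinitesimal automorphisms, and the extremal geometries in Theorem \ref{main} are their models. Gregorovi\v c and \v Silhan \cite{GS} solved it for almost Einstein scales and normal conformal Killing fields in every signature. Their values show that for other real forms our bounds need not be attained. Gregorovi\v c and Zalabov\'a \cite{GZ} gave an algorithm for solving first BGG equations on a given homogeneous geometry. We know of no earlier sharp bound for general $\V$.

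Our proof weights derivatives so that a single coefficient of the curvature survives in the leading terms of solutions. The idea is analogous to Penrose's plane wave limit \cite{Pe}. Elements of $\h$ annihilating the weight of $\phi_w$ were used by The \cite{The} to prove uniqueness of the models.

\subsection{When the normal connection prolongs $D_0$}
Delete from the Dynkin diagram the nodes which are not orthogonal to $\theta$. Let $\Gamma_m$ be the connected component of the node $m$ in what remains, with $\Gamma_m=\emptyset$ if $m$ was deleted. We call $\la$ \emph{small for} $w=s_js_k$ if $\la=\varpi_m$ with $\langle\varpi_m,\theta^\vee\rangle=1$, and neither $\al_k$ nor $s_k\al_j$ is a combination of the simple roots in $\Gamma_m$.

\begin{theorem}\label{normal}
If $\tna=\na$ on $V$, then $\la$ is small for every $w\in\cW(\ka)$. The converse holds if the geometry is torsion-free, that is, if $\ka$ has values in $\Lambda^2\p_+\otimes\p$.
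\end{theorem}

Proposition 5.2 of \cite{HSSS2} gives $\tna=\na$ for the fundamental representations in torsion-free Grassmannian geometry. Theorem \ref{normal} shows that this list is complete. It also shows that for $\Lambda^\ell\C^{q+2}$ with $2\leq\ell\leq q$, where the case with torsion was left open in \cite{HSSS2}, any nonzero torsion forces $\tna\neq\na$. Further, it gives $\tna=\na$ for all fundamental representations on integrable CR structures of dimension at least five ($j,k$ are the two end nodes) and on torsion-free quaternionic contact structures ($w=s_2s_1$).

\subsection{A recipe for examples}
To apply the two theorems one proceeds as follows.
\begin{enumerate}
\item List $\cW$, and compute $w\theta$ and $\iw$ for each $w=s_js_k\in\cW$.
\item Read off the small weights from the Dynkin diagram.
\item If $\la$ is small for $w$, or if $\la_j=\la_k=0$, then $d_w(\la)=\dim\V^{\iw}$ by Proposition \ref{easy}.
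\item Otherwise compute the graded module \eqref{module} degree by degree.
\end{enumerate}
The last step is finite linear algebra, but we have no closed formula valid for all $\la$. We carry it out for Killing tensors of every rank in Example \ref{killing}.

\section{Notation}

\subsection{Kostant's theorem}\label{kostant}
Let $Z$ be the grading element, $I=\{i:\al_i(Z)=1\}$ and $\n_0=\n\cap\g_0$. We take $e_\be$ and $e_{-\be}$ dual under the Killing form. Let $\rho$ be half the sum of the positive roots, $\pa$ the Kostant differential and $\square=\pa\pa^*+\pa^*\pa$. We use the following facts from \cite{Ko}, see also \cite[3.3]{CS}.

The operator $\square$ is a scalar on each $\g_0$-isotypic component, and $\ker\square=\ker\pa\cap\ker\pa^*$. The chain spaces decompose as $\im\pa\oplus\ker\square\oplus\im\pa^*$. In $\Lambda^2\p_+\otimes\g$ we have $\ker\square=\bigoplus\U_w$, where $w=s_js_k$ runs over the elements of length two for which $\al_j$ and $s_j\al_k$ are roots of $\p_+$. The module $\U_w$ is irreducible with lowest weight vector $\phi_w$. The weight of $\phi_w$ is
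\[
\mu_w=\al_j+s_j\al_k-w\theta=\rho-w(\theta+\rho),
\]
and it has multiplicity one in $\Lambda^2\p_+\otimes\g$. We define $\cW$ to be the set of those $w$ with $\mu_w(Z)>0$.

If $v\in\V^*$ is a highest weight vector, then $\HH_0^*=U(\n_0)v\subset\V^*$. The module $\HH_1$ has one irreducible component for each $i\in I$, of lowest weight $-\la+(\la_i+1)\al_i$.

\subsection{The algebra $\n_w$}\label{algebra}
Write $\theta=\sum\theta_i\al_i$, so that all $\theta_i>0$. By the assumption on the rank there are nodes $i\neq j,k$. For each of them
\begin{equation}\label{coeff}
\text{$\al_i$ has coefficient $\theta_i$ in $w\theta$ and coefficient $-\theta_i$ in $\mu_w$.}
\end{equation}
Hence $e_{-w\theta}\in\n$, and every root of $\iw$ has coefficient $-\theta_i$ at these nodes. It follows that $\phi_w(\iw,\n)=0$, and that $[f_i,\iw]=0$ for $i\neq j,k$.

In the Jacobi identity for $[\ ,\ ]_w$, the term quadratic in $\phi_w$ therefore vanishes. The linear term vanishes because $\phi_w$ is a cocycle on $\n$, by Kostant's theorem for $\fb$. Moreover $\iw$ is an ideal of $\n_w$ and $\n_w/\iw=\n/\iw$. Thus
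\begin{equation}\label{coinv}
\M_w(\la)/\iw\M_w(\la)=\V^*/\iw\V^*=(\V^{\iw})^*.
\end{equation}
Multiplying $\phi_w$ by a nonzero constant changes these objects only by an isomorphism of the form $e_{-\be}\mapsto t^{\be(Z)}e_{-\be}$.

\subsection{Calculus on the Cartan bundle}
For $X\in\g$ let $\hat X=\omega^{-1}(X)$, a complex vector field on $\cG$. Then
\begin{equation}\label{comm}
[\hat X,\hat Y]=\omega^{-1}\bigl([X,Y]-\ka(X,Y)\bigr),
\end{equation}
and $\ka(X,Y)=0$ for $X\in\p$. The Jacobi identity for these fields is the Bianchi identity
\begin{equation}\label{bianchi}
\pa\ka=-\sum_{\be(Z)>0}e_\be\wedge\hat e_{-\be}\ka-\ka\circ\ka ,
\end{equation}
where $(\ka\circ\ka)(X_1,X_2,X_3)$ is the cyclic sum of $\ka(\ka(X_1,X_2),X_3)$.

We regard sections as equivariant functions on $\cG$. For $\tau\in\Gamma(V)$, $y\in\V^*$ and $X\in\g$, the definition of $\na$ reads
\begin{equation}\label{deriv}
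\hat X\langle\tau,y\rangle=\langle\tau,Xy\rangle+\langle(\na\tau)(X),y\rangle ,
\end{equation}
and the last term vanishes for $X\in\p$. To $\si\in\Gamma(H_0)$ we attach the scalar function $F_\si=\langle\si,v\rangle=\langle L_0\si,v\rangle$. By \eqref{deriv},
\begin{equation}\label{vertical}
\hat XF_\si=\la(X)F_\si\quad(X\in\fb),\qquad \hat f_i^{\,\la_i+1}F_\si=0\quad(i\notin I),
\end{equation}
where $\la$ is extended by zero on the positive root spaces. The next lemma is a curved version of Zhelobenko's indicator system \cite{Zh}.

\begin{lemma}\label{scalar}
There are vectors $\eta_i$, $i\in I$, which generate $\HH_1^*$ under $\n_0$ and satisfy
\[
\hat f_i^{\,\la_i+1}F_\si=\langle D_0\si,\eta_i\rangle\qquad\text{for all }\si\in\Gamma(H_0).
\]
\end{lemma}

\begin{proof}
Let $v_-\in\V$ be a lowest weight vector and $\tau=L_0\si$. For $0\leq r\leq\la_i$, the weight space of $\p_+\otimes\V$ of weight $-\la+(r+1)\al_i$ is the line through $e_{\al_i}\otimes e_{\al_i}^rv_-$. The functional $f_i\otimes f_i^rv$ is a coordinate on this line and kills all other weight spaces.

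For $r<\la_i$ the map $\pa^*$ is injective on the line. So $\pa^*\na\tau=0$ gives $\langle(\na\tau)(f_i),f_i^rv\rangle=0$. By \eqref{deriv} and induction, $\hat f_i^{\,r}F_\si=\langle\tau,f_i^rv\rangle$ for $r\leq\la_i$. Since $f_i^{\la_i+1}v=0$, one more step gives
\[
\hat f_i^{\,\la_i+1}F_\si=\langle(\na\tau)(f_i),f_i^{\la_i}v\rangle .
\]
For $r=\la_i$ the line is harmonic, and is the lowest weight line of the $i$th component of $\HH_1$. Hence $f_i\otimes f_i^{\la_i}v$ kills $\im\pa^*$ and induces a highest weight vector $\eta_i$ of the $i$th component of $\HH_1^*$.
\end{proof}

\section{The curved bound}

In this section we prove Theorem \ref{main}.

\subsection{Weights of the curvature}

\begin{lemma}\label{choice}
For every nonempty $\cW'\subseteq\cW$ there are $w\in\cW'$ and $H\in\h$ such that all $\al_i(H)$ are positive integers, $\mu_w(H)=0$, and $\mu_{w'}(H)>0$ for all other $w'\in\cW'$.
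\end{lemma}

\begin{proof}
The $\mu_w$ are distinct points of the sphere with centre $\rho$ and radius $|\theta+\rho|$. The origin lies inside this sphere, so no two of them are on the same ray. As they are all positive on $Z$, the hyperplanes $\ker\mu_w$ are distinct.

The open dominant chamber contains points near $Z$, where all $\mu_w$ are positive. By \eqref{coeff} it also contains points where a given $\mu_w$, $w\in\cW'$, is negative. Join two such points by a generic segment, which misses the pairwise intersections of the hyperplanes. At the first point where it meets $\ker\mu_w$ for some $w\in\cW'$, the other $\mu_{w'}$, $w'\in\cW'$, are still positive. Move to a nearby rational point of $\ker\mu_w$ and clear denominators.
\end{proof}

Write $\ka=\sum\ka_\nu$ according to the weights $\nu$ of $\Lambda^2\p_+\otimes\g$.

\begin{lemma}\label{weights}
If the geometry is not flat, then $\cW(\ka)\neq\emptyset$. Choose $w$ and $H$ by Lemma \ref{choice} for $\cW'=\cW(\ka)$. Then $\ka_{\mu_w}=c\,\phi_w$ with a function $c\not\equiv0$, and $\nu(H)>0$ for every other $\nu$ with $\ka_\nu\not\equiv0$.
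\end{lemma}

\begin{proof}
We claim that if $\ka_\nu\not\equiv0$, then
\[
\nu=\mu_{w_1}+\dots+\mu_{w_m}+\gamma,\qquad m\geq1,\quad w_1,\dots,w_m\in\cW(\ka),
\]
where $\gamma$ is a possibly empty sum of positive roots. We use induction on $\nu(Z)$, which is a positive integer by regularity. If the harmonic part of $\ka_\nu$ is not identically zero, then $\nu$ is a weight of $\U_{w_1}$ for some $w_1\in\cW(\ka)$, and the claim holds. Otherwise normality gives $\pa\ka_\nu\not\equiv0$. By \eqref{bianchi} we then have $\nu=\nu'+\be$ with $\be$ a root of $\p_+$, or $\nu=\nu'+\nu''$, where $\ka_{\nu'},\ka_{\nu''}\not\equiv0$. The induction hypothesis applies to $\nu'$ and $\nu''$, and the claim follows.

So $\cW(\ka)\neq\emptyset$, and $\nu(H)>0$ unless $\nu=m\mu_w$. In any weight of $\Lambda^2\p_+\otimes\g$ the coefficient of $\al_i$ is at least $-\theta_i$, so \eqref{coeff} forces $m=1$. Multiplicity one gives $\ka_{\mu_w}=c\,\phi_w$. The values of the $\U_w$-component of $\ka$ span a nonzero $\g_0$-submodule, hence all of $\U_w$. Thus $c\not\equiv0$.
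\end{proof}

\subsection{Leading terms of solutions}
Fix $w$ and $H$ as in Lemma \ref{weights}, and $u\in\cG$ with $c(u)\neq0$. These choices do not involve $\V$. Rescale $\phi_w$ so that $c(u)=1$.

Grade the tensor algebra $T(\g)$ by $\deg e_\be=-\be(H)$ and $\deg\h=0$. Then $\n$ lies in positive degrees. Since $\mu_w(H)=0$, both $\n_w$ and $\M_w(\la)$ are graded. For a word $A=X_1\cdots X_m$ put $\hat A=\hat X_1\cdots\hat X_m$. For $\si\in\cS:=\ker D_0$ define a functional on $T(\g)$ by
\[
j_\si(A)=(\hat AF_\si)(u).
\]
Let $\cS^d$ consist of those $\si$ for which $j_\si$ vanishes in all degrees less than $d$.

If $j_\si=0$, then $F_\si$ vanishes to infinite order at $u$. So does $\si$, because its components are derivatives of $F_\si$ along $\n_0$. Then $(L_0\si)(u)=0$, and $\si=0$ by Theorem \ref{old}. Hence $\bigcap_d\cS^d=0$.

A letter from $\fb$ can be moved to the right end of a word by \eqref{comm} without producing curvature, and there it is removed by \eqref{vertical}. By induction on the length, for each homogeneous $A\in T(\g)$ there is $A'\in T(\n)$ of the same degree with $j_\si(A)=j_\si(A')$. Therefore $\cS^0=\cS$, and restriction of $j_\si$ is an injection
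\begin{equation}\label{inject}
\cS^d/\cS^{d+1}\hookrightarrow\bigl(T(\n)_d\bigr)^*.
\end{equation}

\begin{lemma}\label{leading}
The image of \eqref{inject} lies in $(\M_w(\la)_d)^*$.
\end{lemma}

\begin{proof}
Let $\si\in\cS^d$. By \eqref{vertical} and Lemma \ref{scalar}, $j_\si$ kills all words ending in $f_i^{\la_i+1}$. It remains to show that
\begin{equation}\label{relation}
j_\si\bigl(A(XY-YX-[X,Y])B\bigr)=-j_\si\bigl(A\,\phi_w(X,Y)B\bigr)
\end{equation}
whenever $X,Y\in\n$ are root vectors, $A,B$ are words in root vectors of $\n$, and $\deg AXYB=d$.

Expand $\ka(X,Y)=\sum_Q\ka^QQ$ in a basis of $\g$ consisting of weight vectors. The function $\ka^Q$ is a coefficient of a single $\ka_\nu$, and $\deg Q=\deg XY-\nu(H)$. By \eqref{comm} and the Leibniz rule, the left side of \eqref{relation} equals
\[
-\sum_Q\hat A\bigl(\ka^Q\,\hat Q\hat BF_\si\bigr)(u)
=-\sum_Q\sum_{A_1,A_2}(\hat A_1\ka^Q)(u)\;j_\si(A_2QB),
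\]
where $A_1,A_2$ run over the pairs of complementary subwords of $A$. The word $A_2QB$ has degree $d-\nu(H)-\deg A_1$. Since $\si\in\cS^d$, Lemma \ref{weights} shows that a term can be nonzero only if $\nu=\mu_w$ and $A_1$ is empty. These terms add up to the right side of \eqref{relation}.
\end{proof}

Summing over $d$ we obtain $\dim\ker D_0\leq d_w(\la)$.

If $\si\in\cS^d$ is normal, then $j_\si(A)=\langle(L_0\si)(u),Av\rangle$ by \eqref{deriv}, so the left side of \eqref{relation} is zero. The image of $\si$ in $(\M_w(\la)_d)^*$ therefore kills every word containing $e_{-w\theta}$. Hence it kills the part of degree $d$ of $\iw\M_w(\la)$. By \eqref{coinv} we obtain $\dim\ker\na\leq\dim\V^{\iw}$.

\subsection{The homogeneous model}\label{model}
Let $w\in\cW$ be arbitrary. The number $d_w(\la)$ depends only on complex data, so for the rest of the proof we may assume that $G$ is split. Choose $\h$ and the root vectors real. Lemma \ref{choice} for $\cW'=\{w\}$ gives a positive grading of $\n_w$, which is therefore nilpotent.

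Let $N_w$ be the simply connected group of the real form of $\n_w$, and $N_0$ the subgroup corresponding to $\n_0$. The inclusion $\n_w\to\g$ is $\n_0$-equivariant because $\phi_w(\n_0,\n)=0$. By \cite[1.5.15--16]{CS} it defines an invariant Cartan connection on
\[
\cG=N_w\times_{N_0}P\longrightarrow N_w/N_0\cong\R^{\dim\g_-}.
\]
For $X\in\n$, the field $\hat X$ restricts to the left invariant field of $X$ on $N_w\subset\cG$. Along $N_w$ the curvature is $[X,Y]-[X,Y]_w=\phi_w(X,Y)$. So the geometry is regular and normal, with $\cW(\ka)=\{w\}$. It is the model of \cite{KT}.

\begin{lemma}\label{attained}
On this geometry $\dim\ker D_0=d_w(\la)$ and $\dim\ker\na=\dim\V^{\iw}$.
\end{lemma}

\begin{proof}
Only the lower bounds remain to be proved. The $\n_0$-module $\HH_0^*$ is generated by $v$ subject to the relations $f_i^{\la_i+1}v=0$, $i\notin I$. So there is an $\n_0$-map $\iota:\HH_0^*\to\M_w(\la)$ with $\iota(v)=1$.

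Let $\xi$ be a functional on $\M_w(\la)$ which vanishes in all large degrees. It factors through a finite-dimensional quotient, on which $N_w$ acts. The formula
\[
\langle\si(g),y\rangle=\xi\bigl(g\,\iota(y)\bigr),\qquad g\in N_w,\ y\in\HH_0^*,
\]
defines an $N_0$-equivariant function, and hence a section $\si$ of $H_0$. For $A\in T(\n)$ we have $(\hat AF_\si)(g)=\xi(gA\cdot1)$. Thus $\xi\mapsto\si$ is injective, and Lemma \ref{scalar} gives $\langle D_0\si,\eta_i\rangle=0$ on $N_w$. Differentiating along $\n_0$, we get $D_0\si=0$ on $N_w$, and by equivariance on $\cG$. Hence $d_w(\la)\leq\dim\ker D_0\leq\dim\V$.

The space $\V^{\iw}$ is a module over $\n/\iw=\n_w/\iw$, and so over $N_w$. For $y\in\V^{\iw}$ the function $\tau(g)=g^{-1}y$ is $N_0$-equivariant and satisfies $\hat X\tau=-X\tau$ for $X\in\n$. It therefore defines a $\na$-parallel section.
\end{proof}

\begin{lemma}
We have $d_w(\la)<\dim\V$.
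\end{lemma}

\begin{proof}
Otherwise $\tna=\na+\Phi$ is flat on the model. Then $\Omega+d^\na\Phi+\Phi\wedge\Phi=0$, where $\Omega$ is the action of $\ka$ on $V$. In particular $\Phi\neq0$. Let $\Phi_m$, $m\geq1$, be its lowest nonzero homogeneous component, and put $r=\mu_w(Z)$. By regularity $d^\na\Phi$ equals $\pa\Phi_m$ modulo homogeneity greater than $m$, where $\pa$ has coefficients in $\End\V$.

If $m\geq r$, then $\phi_w=-\pa\Phi_r$ along $N_w$. Since $\g$ is a direct summand of the $\g$-module $\End\V$, the harmonic element $\phi_w$ would be exact, which is impossible.

If $m<r$, then $\pa\Phi_m=0$. At a point where $\Phi_m\neq0$, take a homogeneous $y\in\V$ of lowest homogeneity with $\Phi_my\neq0$. Then $\Phi_m$ kills $\g_-y$, so $\pa(\Phi_my)=(\pa\Phi_m)y=0$. This contradicts $\Phi_my\in\im\pa^*$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{remark}\label{realforms}
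Both bounds are also attained for a non-split $G$, provided the three root vectors in $\phi_w$ can be chosen real. The subalgebra $\mathfrak f=\g_-+\C e_{-w\theta}$ of $\n_w$ is then defined over $\R$. We repeat the construction with $(\mathfrak f,\mathfrak f\cap\g_0)$ in place of $(\n_w,\n_0)$. For split $G$ this gives the same geometry as before, since the group of $\mathfrak f$ acts transitively on it.

The connection $\tna$ is invariant, so it is described by a linear map $\mathfrak f\to\End\V$. The conditions of Theorem \ref{old} determine this map in terms of complex data alone. The base is contractible, so parallel sections correspond to the largest subspace of $\V$ which is preserved by the image of this map and killed by the curvature, cf.\ \cite{GZ}. Their number is thus independent of the real form. The same applies to $\na$.
\end{remark}

\section{Normality of the prolongation connection}

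We now prove Theorem \ref{normal}. For $\psi\in\Lambda^2\p_+\otimes\g$ and $y\in\V$, write $\psi y\in\Lambda^2\p_+\otimes\V$ for the action of the $\g$-factor. Consider the $P$-submodule
\[
\K=\{\psi\in\ker\pa^*:\ \pa^*(\psi y)=0\text{ for all }y\in\V\}.
\]
By the uniqueness in Theorem \ref{old}, $\tna=\na$ if and only if $\ka$ has values in $\K$.

\begin{lemma}\label{small}
The vector $\phi_w$ lies in $\K$ if and only if $\la$ is small for $w$.
\end{lemma}

\begin{proof}
Since $[e_{\al_j},e_{s_j\al_k}]=0$, we have
\[
\pa^*(\phi_wy)=e_{\al_j}\otimes e_{s_j\al_k}e_{-w\theta}y-e_{s_j\al_k}\otimes e_{\al_j}e_{-w\theta}y .
\]
The element $w^{-1}$ sends $s_j\al_k$, $\al_j$, $-w\theta$ to $-\al_k$, $-s_k\al_j$, $-\theta$. Conjugate by a representative of $w^{-1}$ and apply the Chevalley involution, which turns $\V$ into $\V^*$. We find that $\phi_w\in\K$ if and only if $e_\be e_\theta=0$ on $\V^*$ for $\be=\al_k$ and $\be=s_k\al_j$.

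Let $\be$ be any positive root. The subspace $\{X\in\g:Xe_\theta=0\text{ on }\V^*\}$ is $\fb$-stable. If it contains $e_\be$, it therefore contains $e_\theta$. Now $e_\theta^2=0$ means $\langle\la,\theta^\vee\rangle=1$, and this forces $\la=\varpi_m$ for some $m$.

Assume that $\la$ is of this form. Then $\theta^\vee$ has eigenvalues in $\{-1,0,1\}$, and $e_\theta\V^*$ is the eigenspace of $1$. If $\langle\be,\theta^\vee\rangle>0$, then $e_\be$ kills this space. Otherwise $e_\be$ lies in the centralizer of $\theta^\vee$. This is the Levi subalgebra given by the nodes orthogonal to $\theta$, and $e_\theta\V^*$ is its irreducible module of highest weight $\varpi_m$. The simple ideal with diagram $\Gamma_m$ acts faithfully on it, and the other simple ideals act trivially. So $e_\be e_\theta\neq0$ exactly when $\be$ is a combination of the simple roots in $\Gamma_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{normal}]
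Let $\ka$ have values in $\K$, and let $w\in\cW(\ka)$. The irreducible module $\U_w$ is a full isotypic component of $\Lambda^2\p_+\otimes\g$, so $\U_w\subset\K$. By Lemma \ref{small}, $\la$ is small for $w$.

Conversely, let $\la$ be small for all $w\in\cW(\ka)$. Then the harmonic part of $\ka$ has values in $\K$. The passage to the full curvature is a case of \v Cap's principle \cite[3.2]{Cap}, and we recall the argument. Without torsion we have $\ka\circ\ka=0$. Also $\pa^*(X\wedge\psi)=-X\cdot\psi$ for $X\in\p_+$ and $\psi\in\ker\pa^*$. So \eqref{bianchi} gives, for the components $\ka^{(r)}$ of homogeneity $r$,
\[
\square\ka^{(r)}=\sum_{\be(Z)>0}e_\be\cdot\hat e_{-\be}\ka^{(r-\be(Z))}.
\]
By induction on $r$, the right side has values in $\K$. On each non-harmonic isotypic component $\square$ is a nonzero scalar. Hence the non-harmonic part of $\ka^{(r)}$ has values in $\K$ as well.
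\end{proof}

\begin{proposition}\label{easy}
Let $w=s_js_k\in\cW$. If $\la$ is small for $w$, or if $\la_j=\la_k=0$, then $d_w(\la)=\dim\V^{\iw}$.
\end{proposition}

\begin{proof}
In the first case the curvature of the model of Section \ref{model} has values in $P\cdot\phi_w\subset\K$. So $\tna=\na$ there, and Lemma \ref{attained} applies.

In the second case the generator of $\M_w(\la)$ is killed by the subalgebra of $\n_w$ generated by $f_j$ and $f_k$. Applying $\ad f_j$ repeatedly to $f_k$ in $\n_w$, we reach a nonzero multiple of $e_{-s_j\al_k}$, and one step later a nonzero multiple of $e_{-w\theta}$. As $[f_i,\iw]=0$ for $i\neq j,k$, the subalgebra contains all of $\iw$. Being an ideal, $\iw$ then kills the whole module, and \eqref{coinv} applies.
\end{proof}

\section{Projective geometry}

Let $\dim M=n\geq3$. Here $\g=\mathfrak{sl}_N$ with $N=n+1$, $I=\{1\}$ and $\cW=\{s_1s_2\}$. The algebra $\n$ is spanned by the matrix units $E_{ab}$ with $a>b$, and the standard tractor bundle corresponds to $\C^N$.

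For $\mathfrak{sl}_N$ we have $\langle\varpi_m,\theta^\vee\rangle=1$ for all $m$, and the deleted nodes are $1$ and $N-1$. So $\varpi_1$ and $\varpi_{N-1}$ are small for every $w$. If $j$ and $k$ are adjacent, then
\begin{equation}\label{typeA}
\varpi_m\ (2\leq m\leq N-2)\text{ is small for }s_js_k\iff k\in\{1,N-1\}.
\end{equation}
Normal projective geometries are torsion-free. On a non-flat one, therefore, $\tna=\na$ exactly for the standard tractor bundle and its dual.

\begin{example}
We consider the exterior and symmetric powers of $\C^N$, with basis $\epsilon_1,\dots,\epsilon_N$. We have $e_{-w\theta}\in\C E_{N2}$ and $\iw=\langle E_{N1},E_{N2}\rangle$.

Write an element of $\Lambda^\ell\C^N$ as $y'+\epsilon_N\wedge y''$, where $y'$ and $y''$ do not involve $\epsilon_N$. It is killed by $E_{N1},\dots,E_{Nr}$ exactly when $y'$ involves none of $\epsilon_1,\dots,\epsilon_r$. Such elements form a space of dimension
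\begin{equation}\label{forms}
\binom{N-1}{\ell-1}+\binom{N-1-r}{\ell}.
\end{equation}
An element of $S^\ell\C^N$ is killed by $\iw$ exactly when it involves neither $\epsilon_1$ nor $\epsilon_2$. The weights are $\la=\varpi_{N-\ell}$ and $\la=\ell\varpi_n$ respectively. So Proposition \ref{easy} covers all these modules except $\Lambda^{n-1}\C^N$, which is the case $r=1$ of the next example.
\end{example}

\begin{proposition}
On non-flat projective manifolds of dimension $n\geq3$, the largest dimension of $\ker D_0$ is $\binom{n}{\ell-1}+\binom{n-2}{\ell}$ for $\V=\Lambda^\ell\C^{n+1}$ with $1\leq\ell\leq n$, $\ell\neq n-1$. It is $\binom{n+\ell-2}{\ell}$ for $\V=S^\ell\C^{n+1}$ with $\ell\geq1$. \qed
\end{proposition}

\begin{example}\label{killing}
For $\la=r\varpi_2$ the operator $D_0$ is the Killing operator $\si_{b_1\dots b_r}\mapsto\na_{(a}\si_{b_1\dots b_r)}$ on symmetric tensors of projective weight $2r$. We first translate \eqref{module} into a problem about polynomials.

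The span $\fm$ of the $E_{i1},E_{i2}$ with $i\geq3$ is an abelian ideal of $\n_w$. The $f_i$ with $i\neq2$ generate a complementary subalgebra $\fl$. Thus $U(\n_w)/U(\n_w)\fl=S(\fm)$. The module $\M_w(\la)$ is the quotient of $S(\fm)$ by the ideal generated by the powers $y^{r+1}$, where $y$ runs over the cone $\mathcal C$ on the orbit $\exp(\fl)\cdot E_{32}$. Dually, $d_w(\la)$ is the dimension of the space of polynomials $F$ on $\fm$ such that $F(x+ty)$ has degree at most $r$ in $t$ for all $x\in\fm$ and $y\in\mathcal C$.

Put $m=n-1$. For $1\leq i\leq m$ let $a_i$ and $b_i$ be the coefficients of $E_{i+2,2}$ and $E_{i+2,1}$. Normalize $\phi_w(E_{21},E_{31})=-3E_{N2}$. Then $\delta=-[E_{21},\,\cdot\,]_w$ acts on $\fm$ by
\[
E_{i2}\mapsto E_{i1},\qquad E_{31}\mapsto-3E_{N2},\qquad E_{i1}\mapsto0\quad(i>3).
\]
The cone $\mathcal C$ consists of the points $\exp(s\delta)\sum u_iE_{i+2,2}$ with $u_1\neq0$. After replacing $u_m$ by $u_m+\frac32s^2u_1$, their coordinates are
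\[
a_i=u_i\quad(i\leq m),\qquad b_i=su_i\quad(i<m),\qquad b_m=su_m+s^3u_1 .
\]

Let $x$ have coordinates $a_i=\xi_i$ and $b_i=\zeta_i$. We expand $F(x+ty)$ in all the variables and take its leading monomial $\operatorname{in}F$ for a lexicographic order with
\[
t>\zeta_m>\dots>\zeta_1>\xi_1,\dots,\xi_m>s>u_1,\dots,u_m .
\]
The map $\operatorname{in}$ is multiplicative, and the exponent of $t$ in $\operatorname{in}F$ is the degree we have to bound. For $i,j<m$ the polynomials
\[
\Delta_{ij}=a_ib_j-a_jb_i,\qquad C_{ij}=a_j(a_ib_m-a_mb_i)-b_1b_ib_j
\]
vanish on $\mathcal C$. For them, the top coefficient in $t$ is the derivative at $y$ in the direction $x$. Hence
\begin{gather*}
\operatorname{in}a_i=tu_i,\qquad\operatorname{in}b_i=tsu_i\quad(i<m),\qquad\operatorname{in}b_m=ts^3u_1,\\
\operatorname{in}\Delta_{ij}=t\zeta_ju_i\quad(i<j),\qquad\operatorname{in}C_{ij}=t^2\zeta_mu_iu_j .
\end{gather*}

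We now modify the classical standard monomials to obtain a basis with distinct leading monomials. Take a semistandard tableau of shape $(p,q)$ with entries less than $m$ and rows $i_1\leq\dots\leq i_p$ and $j_1\leq\dots\leq j_q$. Take also integers $0\leq e\leq p-q$ and $g,h\geq0$. Form the product
\[
\Delta_{i_1j_1}\cdots\Delta_{i_qj_q}\;a_{i_{q+1}}\cdots a_{i_{q+e}}\;b_{i_{q+e+1}}\cdots b_{i_p}\;a_m^g\,b_m^h .
\]
Put $c=\min(h,\lfloor e/2\rfloor)$ and $z=h-c$. Group $a_{i_{q+1}},\dots,a_{i_{q+2c}}$ into $c$ consecutive pairs. Replace each pair $a_ia_j$, together with one factor $b_m$, by $C_{ij}$. The result is homogeneous of degree $p+q+g+h$ and has leading monomial
\[
t^{p+g+z}\;\zeta_m^c\,\zeta_{j_1}\cdots\zeta_{j_q}\;s^{p-q-e+3z}\;u_1^z\,u_{i_1}\cdots u_{i_p}\,u_m^g .
\]

This monomial determines all the data. We read off $c$, $g$, $q$ and the second row directly. From the total exponent $p+z$ of $u_1,\dots,u_{m-1}$, subtract $q+2c$ and the exponent of $s$. What remains is $(e-2c)-2z$. If $z=0$ this number is nonnegative. If $z>0$, then $e-2c\in\{0,1\}$, so the number is negative and determines $z$. Knowing $z$, we recover $h$, the first row and $e$.

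Our polynomials are thus linearly independent. By the Cauchy formula
\[
S(\C^{m-1}\otimes\C^2)=\bigoplus_{p\geq q}S_{(p,q)}\C^{m-1}\otimes S_{(p,q)}\C^2,
\]
their number in each degree equals the dimension of the space of forms of that degree on $\fm$. So they are a basis. Leading monomials cannot cancel, and therefore $d_w(\la)$ counts the data with $p+g+z\leq r$.

Fix the tableau and $e$. The value $z=0$ arises from $\lfloor e/2\rfloor+1$ values of $h$, and each $z>0$ from one value. For $p\leq r$ this gives $\binom{r-p+2}{2}+\lfloor e/2\rfloor(r-p+1)$ pairs $(g,h)$. Summing over $e$ gives the following result.
\end{example}

\begin{proposition}
On non-flat projective manifolds of dimension $n\geq3$, the largest dimension of the space of Killing tensors of rank $r\geq1$ is
\[
\sum_{0\leq q\leq p\leq r}T_{p,q}\left[(p-q+1)\binom{r-p+2}{2}+\left\lfloor\frac{(p-q)^2}{4}\right\rfloor(r-p+1)\right].
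\]
Here $T_{p,q}$ is the number of semistandard tableaux of shape $(p,q)$ with entries in $\{1,\dots,n-2\}$. \qed
\end{proposition}

For $r=1$ the value is $\binom n2+2$. For $r=1,2,3$ the values are $5,16,39$ when $n=3$ and $8,38,129$ when $n=4$. The flat values \cite{Th} are $6,20,50$ and $10,50,175$. By Beltrami's theorem the bound holds for every pseudo-Riemannian metric of nonconstant curvature. We do not claim that it is attained by a metric.

\section{Conformal geometry}

Let $\dim M=n\geq5$. Then $\g=\mathfrak{so}_{n+2}$, $I=\{1\}$ and $\cW=\{s_1s_2\}$. The only deleted node is $k=2$. So every weight with $\langle\la,\theta^\vee\rangle=1$ is small, and these are the weights of the standard and spin representations. For $n=4$ we have $\g=\mathfrak{sl}_4$ and $\cW=\{s_2s_1,s_2s_3\}$, and \eqref{typeA} gives the same answer. Normal conformal geometries are torsion-free, so we obtain:

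\begin{proposition}
On a non-flat conformal manifold of dimension $n\geq4$, we have $\tna=\na$ exactly for the standard and the spin tractor bundles. \qed
\end{proposition}

\begin{example}
Let $n\geq5$ and $\V=\Lambda^{\ell+1}\C^{n+2}$, decomposed into irreducibles if necessary. For $1\leq\ell\leq n-1$ the solutions of $D_0$ are the conformal Killing $\ell$-forms.

In the usual coordinates $w\theta=\varepsilon_2+\varepsilon_3$, so the roots of $\iw$ are $-\varepsilon_a-\varepsilon_b$ with $a<b\leq3$. Thus $\iw$ is the nilradical of a parabolic subalgebra of $\mathfrak{so}_6\subset\g$ with Levi factor $\mathfrak{gl}_3$. Its invariants in an irreducible $\mathfrak{so}_6$-module form the irreducible $\mathfrak{gl}_3$-module with the same lowest weight. For $\Lambda^0\C^6,\dots,\Lambda^6\C^6$ their dimensions are $1,3,3,1+6,3,3,1$. Since $\C^{n+2}=\C^6\oplus\C^{n-4}$, the number $\dim\V^{\iw}$ is the coefficient $c_\ell$ of $t^{\ell+1}$ in
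\[
(1+3t+3t^2+7t^3+3t^4+3t^5+t^6)(1+t)^{n-4}.
\]
For $2\leq\ell\leq n-2$ we have $\la_1=\la_2=0$, so Proposition \ref{easy} applies. In signature $(p,q)$ with $p,q\geq2$, the three root vectors of $\phi_w$ can be taken in $\mathfrak{so}(3,3)\subset\mathfrak{so}(p+1,q+1)$, so Remark \ref{realforms} applies too.
\end{example}

\begin{proposition}
A non-flat conformal manifold of dimension $n\geq5$ has at most $c_\ell$ independent conformal Killing $\ell$-forms for $2\leq\ell\leq n-2$. The bound is attained in every signature $(p,q)$ with $p,q\geq2$. \qed
\end{proposition}

For two-forms this replaces $\binom{n+2}{3}$ by $\binom{n-1}{3}+6$. The bounds $c_0=n-1$ and $c_1=\binom{n-1}{2}$ for parallel tractors agree with those found in \cite{GS} for these signatures.

\section{Almost Grassmannian geometry}

We consider structures of type $(2,q)$ with $q>2$. Here $\g=\mathfrak{sl}_N$ with $N=q+2$, $I=\{2\}$ and $\cW=\{s_2s_1,s_2s_3\}$. The component labelled by $s_2s_3$ is the torsion.

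\begin{example}
Let $\V=\Lambda^\ell\C^N$ with $1\leq\ell\leq q+1$, so that $\la=\varpi_{N-\ell}$. For $w=s_2s_1$ we find $\iw=\langle E_{N1},E_{N2},E_{N3}\rangle$, and every fundamental weight is small by \eqref{typeA}. For $w=s_2s_3$ we find $\iw=\C E_{N1}$, and only $\varpi_1$ and $\varpi_{N-1}$ are small. In the latter case Proposition \ref{easy} still applies for $\ell\neq q-1,q$, because then $\la_2=\la_3=0$. The dimensions of the invariants are given by \eqref{forms} with $r=3$ and $r=1$.
\end{example}

\begin{proposition}
Consider a non-flat almost Grassmannian structure of type $(2,q)$, $q>2$.
\begin{enumerate}
\item If it is torsion-free, then $\tna=\na$ exactly for $\V=\Lambda^\ell\C^{q+2}$ with $1\leq\ell\leq q+1$. For these modules
\[
\dim\ker D_0\leq\binom{q+1}{\ell-1}+\binom{q-2}{\ell}.
\]
\item If the torsion is not identically zero, then $\tna\neq\na$ for every $\V$ other than $\C^{q+2}$ and its dual. For $\V=\Lambda^\ell\C^{q+2}$ with $\ell\neq q-1,q$,
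\[
\dim\ker D_0\leq\binom{q+1}{\ell-1}+\binom{q}{\ell}.
\]
\end{enumerate}
Both bounds hold for all real forms and are attained for the split form. \qed
\end{proposition}

For $\C^{q+2}$ and its dual, the remaining obstruction to $\tna=\na$ is a contraction of the torsion with itself \cite{HSSS2,Guo}. It comes from the term $\ka\circ\ka$ in \eqref{bianchi}, which the hypothesis in the converse part of Theorem \ref{normal} removes.

\end{document}
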